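\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Common randomness on large alphabets \\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds a uniformly random string in $[s]^n$, and Bob holds a copy in which
each symbol has been resampled with probability $\eps$. They may not
communicate, and they want to output the same $k$ uniformly random symbols.
Chan, Mossel and Neeman proved that they succeed with probability at most
$(1-\eps)^k e^{\delta k}$, where $\delta \to 0$ as $s \to \infty$. Thus on a
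large alphabet it is nearly optimal to output the first $k$ symbols. Their proof
relies on the sharp hypercontractive inequality of Oleszkiewicz and Wolff.

We give a self-contained proof of their theorem that fits on a page. It applies
Jensen's inequality to the function $x^p - (1-\eps)x^2$ and then inducts on $n$.
A small variation gives the explicit bound $(1-\eps+2/\sqrt{s})^k$ for all $s$,
$n$, $k$ and $\eps$.
\end{abstract}

\section{Introduction}

Let $s \ge 2$ be an integer, let $[s] = \{0,\dots,s-1\}$, and let $0<\eps<1$.
We denote by $\P_\eps$ the law of the following pair of strings
$X, Y \in [s]^n$. The pairs $(X_i,Y_i)$ are independent and each $X_i$ is
uniform. With probability $1-\eps$ we set $Y_i = X_i$, and with probability
$\eps$ we draw $Y_i$ uniformly and independently of $X_i$.

In the problem of non-interactive correlation distillation (NICD), Alice sees
only $X$ and Bob sees only $Y$. Each must produce a uniform element of $[s]^k$,
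and they succeed if the two outputs coincide. The \emph{trivial protocol}, in
which both output their first $k$ symbols, succeeds with probability
$(1-\eps+\eps/s)^k$.

\subsection{Motivation and related work}

Bogdanov and Mossel~\cite{BM} studied the case $s=2$. They bounded the success
probability by hypercontractivity, and showed that for large $k$ a protocol
built from Hamming balls beats the trivial one. Chan, Mossel and
Neeman~\cite{CMN} showed that the advantage per symbol of any protocol over the
trivial one vanishes as $s \to \infty$. This is their main theorem, restated
below as Theorem~\ref{thm:main}.

The proof in~\cite{CMN} is an asymptotic analysis of the optimal $L_p \to L_2$
hypercontractive constant of $[s]$, and the difficulty lies in knowing that
constant. Oleszkiewicz~\cite{Ole} computed it for biased two-point spaces, and
Wolff~\cite{Wolff} reduced general finite spaces to that case by a variational
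argument. See~\cite{CFHQW} for recent work on such constants.

Two other published results can take the place of the optimal constant. One is
the general hypercontractivity theorem in O'Donnell's
book~\cite[Chapter~10]{OD}, which applies when $1<p<2$ and
$1-\eps \le (p-1)s^{1-2/p}$. It is derived there from the optimal constant. The
other is the inequality
\[
  \|u\|_p^2 \ge (\E u)^2 + (p-1)\|u-\E u\|_p^2 \qquad (1<p\le 2)
\]
of Ricard and Xu~\cite{RX}. After a comparison of the $L_p$ and $L_2$ norms on
$[s]$ and a tensorization, it covers the same range of $\eps$. This is the
shortest route that we know of through existing results, and the closest to
ours. It rests in turn on the optimal uniform convexity inequality for
$L_p$~\cite{BCL}.

\subsection{Our results}

We prove the theorem of~\cite{CMN} without any of these results. The relevant
exponent $p$ tends to $2$ as $s \to \infty$, so we can afford to give up a
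factor of $p/2$ in the condition above. Once we do, the inequality needed for a
single symbol follows from the convexity of one function of a real variable,
namely $x^p-(1-\eps)x^2$ on $[0,s^{1/p}]$. No reduction to two points and no
two-point inequality is needed. The complete proof is in
Section~\ref{sec:proof}. Section~\ref{sec:size}, which is not needed for the
theorem, improves the dependence on $s$.

Our contribution is this way of treating a single symbol, and the tools are
standard. The passage to $n$ symbols is the two-function induction
of~\cite[Section~9.4]{OD}, applied to sets. The deduction of bounds on protocols
from bounds on sets follows~\cite{BM,CMN}. Subtracting a quadratic from a convex
function to sharpen Jensen's inequality is a classical device, and the variant
in Section~\ref{sec:size} is the one in Liao and Berg~\cite{LB}.

\section{Definitions and results}

We write $\P(A) = |A|/s^n$ for $A \subset [s]^n$, and $\E u$ for the average of
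a function $u$ on $[s]$. A \emph{protocol} is a pair of functions $f,g$ from
$[s]^n$ to a common set of outputs, and its success probability is
$\P_\eps(f(X)=g(Y))$. It has \emph{min-entropy at least $k$} if neither $f(X)$
nor $g(Y)$ takes any value with probability greater than $s^{-k}$. Protocols
with uniform outputs in $[s]^k$ have this property.

\subsection{The bound for sets and protocols}

The following quantity from~\cite{CMN} measures how likely the noise is to move
a point out of a set.

\begin{definition}
For a nonempty proper subset $A$ of $[s]^n$, let
\[
  M_\eps(A) = \frac{\ln \P_\eps(Y \in A \mid X \in A)}{\ln \P(A)}.
\]
\end{definition}

For example, a set obtained by fixing $k \ge 1$ coordinates has
$M_\eps(A) = \frac{1}{\ln s}\ln\frac{1}{1-\eps+\eps/s}$. The first assertion of
the next theorem, that no set does much better, is~\cite[Theorem~2.4]{CMN} with
an explicit value of $S$.

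\begin{theorem}\label{thm:main}
Let $\delta>0$ and $0<\eps<1$, and put $S = (1-\eps)^{-3/(1-e^{-\delta})}$. For
all $n \in \N$ and all $s \ge S$, every nonempty proper subset $A$ of $[s]^n$
satisfies
\begin{equation}\label{eq:main}
  M_\eps(A) \ge \theta, \qquad \text{where} \quad
  \theta = \frac{1}{\ln s}\Big(\ln\frac{1}{1-\eps}-\delta\Big).
\end{equation}
More generally, all nonempty $A,B \subset [s]^n$ satisfy
\begin{equation}\label{eq:two-sets}
  \P_\eps(X \in A,\ Y \in B) \le \big(\P(A)\P(B)\big)^{(1+\theta)/2}.
\end{equation}
\end{theorem}

Our proof uses the size of the alphabet only through the fact that each symbol
has probability at least $1/s$. It therefore also gives the extension to
non-uniform sources mentioned in~\cite{CMN}: if each coordinate is sampled and
resampled from its own distribution, and all atoms have mass at least $\alpha$,
then the theorem holds with $1/\alpha$ in place of $s$.

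\begin{corollary}\label{cor:protocol}
For $s \ge S$, a protocol with min-entropy at least $k$ succeeds with
probability at most $s^{-\theta k} = (1-\eps)^k e^{\delta k}$.
\end{corollary}

\begin{proof}
We may assume that $\theta>0$. Let $a_z = \P(f^{-1}(z))$ and
$b_z = \P(g^{-1}(z))$, so that $\sqrt{a_z b_z} \le s^{-k}$.
By~\eqref{eq:two-sets} and the Cauchy--Schwarz inequality,
\[
  \P_\eps(f(X)=g(Y)) \le \sum_z (a_z b_z)^{(1+\theta)/2}
  \le s^{-\theta k}\sum_z \sqrt{a_z b_z} \le s^{-\theta k}. \qedhere
\]
\end{proof}

\subsection{A bound for every alphabet}

The value of $S$ above is exponential in $1/\delta$. A few more lines make it
polynomial.

\begin{proposition}\label{prop:size}
For all $s \ge 2$, $n \in \N$ and $0<\eps<1$, inequality~\eqref{eq:two-sets}
holds with $\theta$ defined by $s^{-\theta} = 1-\eps+2/\sqrt{s}$. Consequently,
a protocol with min-entropy at least $k$ succeeds with probability at most
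$(1-\eps+2/\sqrt{s})^k$, and Theorem~\ref{thm:main} also holds with
$S = 4/((1-\eps)\delta)^2$.
\end{proposition}

We do not recover the optimal hypercontractive constant, which would improve the
error term $2/\sqrt{s}$ to $O(1/s)$. The theorem of~\cite{CMN} asserts no rate,
so it does not require this.

\section{An upper bound on agreement}\label{sec:proof}

From now on we write $\rho = 1-\eps$. We begin with the inequality for a single
symbol.

\begin{lemma}\label{lem:one}
Let $1<p<2$ and suppose that $2\rho \le p(p-1)s^{1-2/p}$. Then
\begin{equation}\label{eq:one}
  \rho\,\E u^2 + \eps\,(\E u)^2 \le 1
  \qquad \text{for all } u\colon [s] \to [0,\infty) \text{ with } \E u^p = 1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\E u^p=1$, the values of $u$ lie in $[0,s^{1/p}]$ and the mean $m = \E u$
is at most $1$. The function $\phi(x) = x^p-\rho x^2$ is convex on this
interval, because for $0<x\le s^{1/p}$,
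\[
  \phi''(x) = p(p-1)x^{p-2}-2\rho \ge p(p-1)s^{1-2/p}-2\rho \ge 0.
\]
By Jensen's inequality, and since $m^p \ge m^2$,
\[
  1-\rho\,\E u^2 = \E\phi(u) \ge \phi(m) = m^p-\rho m^2 \ge \eps m^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:induction}
If~\eqref{eq:one} holds for some $1<p<2$, then for all $n \ge 0$ and all
$A,B \subset [s]^n$,
\[
  \P_\eps(X \in A,\ Y \in B) \le \big(\P(A)\P(B)\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is trivial if $n=0$ or if one of the sets is
empty. Otherwise, for $i \in [s]$ let $A_i = \{x \in [s]^{n-1} : (x,i) \in A\}$,
define $B_i$ in the same way, and put
\[
  u(i) = \Big(\frac{\P(A_i)}{\P(A)}\Big)^{1/p}, \qquad
  v(i) = \Big(\frac{\P(B_i)}{\P(B)}\Big)^{1/p}.
\]
Then $\E u^p = \E v^p = 1$. Condition on $(X_n,Y_n)$ and apply the induction
hypothesis to $A_{X_n}$ and $B_{Y_n}$. This gives
\begin{align*}
  \frac{\P_\eps(X \in A,\ Y \in B)}{(\P(A)\P(B))^{1/p}}
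  &\le \E\big[u(X_n)v(Y_n)\big] = \rho\,\E[uv]+\eps\,\E u\,\E v \\
  &\le \frac{\rho\,\E u^2+\eps(\E u)^2}{2}
     + \frac{\rho\,\E v^2+\eps(\E v)^2}{2} \le 1,
\end{align*}
where the last line uses $ab \le (a^2+b^2)/2$ and then~\eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\theta \le 0$ then~\eqref{eq:two-sets} is trivial, since its left side is at
most $\min\{\P(A),\P(B)\}$. Suppose that $\theta>0$. The assumption $s \ge S$
gives $3\theta \le 1-e^{-\delta}$, so $p = 2/(1+\theta)$ lies in $(1,2)$. We
have
\[
  s^{1-2/p} = s^{-\theta} = \rho e^{\delta}
  \qquad\text{and}\qquad
  \frac{p(p-1)}{2} = \frac{1-\theta}{(1+\theta)^2}
  \ge (1-\theta)^3 \ge 1-3\theta \ge e^{-\delta}.
\]
Hence Lemma~\ref{lem:one} applies, and Lemma~\ref{lem:induction}
yields~\eqref{eq:two-sets}. With $B=A$, inequality~\eqref{eq:two-sets} reads
$\P_\eps(Y \in A \mid X \in A) \le \P(A)^\theta$. Taking logarithms and dividing
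by $\ln\P(A)<0$ gives~\eqref{eq:main}.
\end{proof}

\section{The size of the alphabet}\label{sec:size}

In Lemma~\ref{lem:one} we bounded the second derivative of $x^p$ by its minimum
on $[0,s^{1/p}]$. Keeping the exact Taylor remainder loses less.

\begin{proof}[Proof of Proposition~\ref{prop:size}]
As before, we may assume that $\theta>0$. Also $\theta<1$, since
$s^{-\theta}>1/s$. Put $p = 2/(1+\theta) \in (1,2)$ and
$L = s^{1/p} \ge \sqrt{s}$. By Lemma~\ref{lem:induction}, it is enough to
verify~\eqref{eq:one}.

For $m>0$ and $x \ge 0$, Taylor's formula states that
\begin{equation}\label{eq:taylor}
  x^p = m^p + p\,m^{p-1}(x-m) + K(m,x)(x-m)^2,
\end{equation}
where
\[
  K(m,x) = p(p-1)\int_0^1 (1-t)\big((1-t)m+tx\big)^{p-2}\,dt.
\]
Because $1<p<2$, the function $K$ is positive and decreasing in each variable.
So for $m \le 1$ and $x \le L$, evaluating $K(1,L)$ from~\eqref{eq:taylor} gives
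\[
  K(m,x) \ge K(1,L) = \frac{s-1-p(L-1)}{(L-1)^2}
  \ge \frac{s-2L}{L^2} = s^{-\theta}-\frac{2}{L} \ge \rho.
\]
Now let $u \ge 0$ satisfy $\E u^p=1$. Then $u \le L$, and $m = \E u$ lies in
$(0,1]$. Averaging~\eqref{eq:taylor} over $x = u(i)$, we obtain
\[
  1 \ge m^p+\rho\,(\E u^2-m^2) \ge \rho\,\E u^2+\eps m^2,
\]
which is~\eqref{eq:one}.

The bound on protocols follows as in Corollary~\ref{cor:protocol}. Finally, if
$s \ge 4/(\rho\delta)^2$ then
$\rho+2/\sqrt{s} \le \rho(1+\delta) \le \rho e^\delta$, so the present $\theta$
is at least the one in~\eqref{eq:main}.
\end{proof}

\end{document}
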